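\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{obs}[thr]{Observation}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{ex}[thr]{Example}

\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[How large is the rank of a sparse tensor?]{How large is the rank of a sparse tensor?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the border rank of a generic complex tensor with a prescribed support $S$. If $S$ has at most $m$ points on every axis-parallel line and at most $\Delta$ points in every axis-parallel plane, we show that this border rank is at least $|S|/(6m+12\sqrt{\Delta})$. The bound is optimal up to a constant factor, and it is superlinear in many cases where parameter counting and flattenings cannot go beyond linear bounds. In particular, the largest border rank of a \textit{tight} $n\times n\times n$ tensor is at least $n^{3/2}/36$. We also show that it is $o(n^2)$, so it is neither linear nor of the maximal possible order. Another consequence is that $n\times n$ \textit{matrix multiplication with generic weights} has border rank at least $n^{5/2}/18$, which exceeds the rank of ordinary matrix multiplication by a power of $n$. Finally, we determine the generic rank and border rank of every pattern of sufficiently large blocks up to a factor logarithmic in the size of the pattern.
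\end{abstract}

\maketitle

\section{Introduction}

The \textit{rank} of a tensor measures, up to a factor of two, the number of multiplications needed to evaluate the corresponding bilinear map, and the \textit{border rank} plays the same role for approximate algorithms, see~\cite{BCS}. A generic $n\times n\times n$ tensor has rank close to $n^2/3$, as shown by Strassen~\cite{Str83} and Lickteig~\cite{Lic}. Many tensors of interest in complexity theory, however, are very sparse. Matrix multiplication and polynomial multiplication, for example, belong to the class of \textit{tight} tensors. Strassen introduced this class in his theory of asymptotic spectra~\cite{Str91} and stated his asymptotic rank conjecture for it~\cite{Str94}. A tight $n\times n\times n$ tensor has at most $n^2$ non-zero entries in suitable bases.

How large can the border rank of such a tensor be? The two standard methods fail here even if the non-zero entries are generic. Tight tensors depend on only $O(n^2)$ parameters (see~\cite{CGLVW} for the exact number), so counting parameters gives a bound linear in $n$. Flattenings and other rank methods cannot give a superlinear bound for any tensor~\cite{EGOW, Lov}. Landsberg and Micha\l{}ek~\cite{LM} combined flattenings with border substitution and obtained the bound $2.02n$ for tensors with a tight support, and Lovitz~\cite{Lov} has recently constructed explicit tensors of border rank at least $3n-o(n)$. For tight tensors, these results leave open every order of growth from $n$ to $n^2$.

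In this paper we exclude both ends of this range. Our main result is a lower bound on the border rank of a generic tensor with an arbitrary prescribed support, and for the usual tight supports it has order $n^{3/2}$. It also shows that fast matrix multiplication depends on the coefficients of the tensor and not only on its support. We complement the lower bound with decompositions which show that it is nearly sharp for every pattern of large blocks. The next section contains the statements of these results.

\section{The main result and its consequences}

We work in the space $V=V_1\otimes V_2\otimes V_3$, where $V_i=\C^{I_i}$ and $I_1,I_2,I_3$ are finite sets. The \textit{rank} of $T\in V$ is the least number of \textit{simple} tensors $a\otimes b\otimes c$ with sum $T$. Let $\sigma_r\subseteq V$ be the Zariski closure of the set of tensors of rank at most $r$. The \textit{border rank} of $T$ is the least $r$ with $T\in\sigma_r$. If $L\subseteq V$ is a linear subspace, then the largest border rank of its elements is attained on a dense open subset of $L$, and we call this number the \textit{generic border rank} of $L$.

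For $S\subseteq I_1\times I_2\times I_3$, we write $\C^S$ for the space of tensors whose entries vanish outside $S$. A \textit{line} is a subset of $I_1\times I_2\times I_3$ obtained by fixing two coordinates, and a \textit{plane} is obtained by fixing one. We put $[n]=\{1,\ldots,n\}$.

\begin{thr}\label{thmain}
Assume that a non-empty set $S$ has at most $m$ points on every line and at most $\Delta$ points in every plane. Then, for every $r$,
$$\dim\left(\sigma_r\cap\C^S\right)\leqslant 6r\left(m+2\sqrt{\Delta}\right).$$
In particular, the generic border rank of $\C^S$ is at least $|S|/(6m+12\sqrt{\Delta})$.
\end{thr}

For $S\subseteq[n]^3$, the count of parameters gives $\dim\sigma_r\leqslant 3rn$ and hence the lower bound $|S|/(3n)$. We can always take $m=n$ and $\Delta=n^2$, so Theorem~\ref{thmain} contains this bound up to a constant factor. The gain comes from the fact that $n$ does not appear in the theorem.

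\begin{ex}\label{exsparse}
Let $n$ be odd and $\Delta\in[n]$. Let $S$ consist of the triples $(i,i+a,i+2a)$ of residues modulo $n$ with $a\in[\Delta]$. This set has $\Delta n$ points, of which at most one lies on any line and exactly $\Delta$ lie in any plane. Therefore, the generic border rank of $\C^S$ is at least $n\sqrt{\Delta}/18$, while the count of parameters gives $\Delta/3$.
\end{ex}

A set $S$ is \textit{tight} if there are injective maps $\alpha_i:I_i\to\mathbb{Z}$ such that $\alpha_1(x)+\alpha_2(y)+\alpha_3(z)=0$ for all $(x,y,z)\in S$. A tensor is \textit{tight} if its support is tight with respect to some bases of $V_1,V_2,V_3$. A tight set has at most one point on every line, so the following upper bound applies to it.

\begin{thr}\label{thlatin}
If $S\subseteq[n]^3$ has at most one point on every line, then every tensor in $\C^S$ has rank $O(n^2\log\log n/\log n)$.
\end{thr}

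The proof adapts a communication protocol of Pudl\'ak, R\"odl, and Sgall~\cite{PRS}. Together, Theorems~\ref{thmain} and~\ref{thlatin} give the result announced in the introduction.

\begin{cor}\label{cortight}
The largest border rank of a tight $n\times n\times n$ tensor is at least $n^{3/2}/36$ and at most $O(n^2\log\log n/\log n)$.
\end{cor}

Our second application concerns \textit{weighted matrix multiplication}, that is, the trilinear form
\begin{equation}\label{eqwmm}
\sum_{i,j,k=1}^n t_{ijk}\,x_{ij}y_{jk}z_{ki}
\end{equation}
with non-zero constants $t_{ijk}$. Cohn and Umans~\cite{CU} showed that a fast algorithm for any one choice of the weights yields a bound on the exponent $\omega$ of ordinary matrix multiplication. For $n=2$, the border rank of~\eqref{eqwmm} equals seven whatever the weights are, as shown by Bl\"aser, Christandl, and Zuiddam~\cite{BCZ}. For large $n$, even the exponent depends on the weights.

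\begin{cor}\label{corwmm}
For generic weights, the tensor~\eqref{eqwmm} has border rank at least $n^{5/2}/18$.
\end{cor}

Indeed, the inequality $\omega<5/2$ has been known since the work of Coppersmith and Winograd~\cite{CW}, and a recent preprint~\cite{OAI} gives $\omega\leqslant 9/4$. The latter bound also shows that the tight tensors coming from ordinary matrix multiplication have rank at most $n^{9/8+o(1)}$ in dimension $n$. Thus no lower bound on $\omega$ could make them examples for Corollary~\ref{cortight}.

Generic entries can be replaced by random integers of moderate length.

\begin{cor}\label{corrandom}
Let $S\subseteq[n]^3$ be as in Theorem~\ref{thmain}, let $r=\lfloor |S|/(12m+24\sqrt{\Delta})\rfloor$, and let $q\geqslant 4\cdot 3^{6rn/|S|}$ be an integer. If the entries of $T\in\C^S$ at the positions in $S$ are chosen independently and uniformly from $[q]$, then the border rank of $T$ exceeds $r$ with probability at least $1-2^{-|S|}$.
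\end{cor}

For instance, there are tight tensors of border rank $\Omega(n^{3/2})$ whose entries are integers with $O(\sqrt n)$ bits.

\medskip

Let us discuss the sharpness of Theorem~\ref{thmain}. For a positive integer $t$, we call a set \textit{$t$-thin} if it has at most $t$ points on every line and at most $t^2$ points in every plane. We define
$$\beta(S)=\max\left\{\,|S'|/t\;:\;t\geqslant1,\ S'\subseteq S,\ S'\mbox{ is $t$-thin}\,\right\}.$$
Applying Theorem~\ref{thmain} to the subsets of $S$, we see that the generic border rank of $\C^S$ is at least $\beta(S)/18$. Now let $S[N]$ be obtained from $S$ by replacing every point with a full $N\times N\times N$ block. In other words, $S[N]$ consists of the triples $((x,a),(y,b),(z,c))$ with $(x,y,z)\in S$ and $a,b,c\in[N]$.

\begin{thr}\label{thblock}
Let $S\subseteq[n]^3$ be non-empty, and let $N\geqslant 2^{n^2}$. Then

\noindent (1) the generic border rank of $\C^{S[N]}$ is at least $\beta(S)N^2/18$;

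\noindent (2) every tensor in $\C^{S[N]}$ has rank at most $(27\lceil\log_2 n\rceil+1)\,\beta(S)N^2$;

\noindent (3) if $S$ is $t$-thin, then every tensor in $\C^{S[N]}$ has rank at most $4tnN^2$.
\end{thr}

For example, let $S$ be a Latin square, that is, a set with exactly one point on every line. Parts (1) and (3) with $t=\lceil\sqrt n\,\rceil$ show that the generic border rank of $\C^{S[N]}$ is $\Theta(n^{3/2}N^2)$. The set $S[N]$ has $n^2N^3$ points, and its parameters are $m=N$ and $\sqrt\Delta=N\sqrt n$. Therefore, the term $\sqrt{\Delta}$ in Theorem~\ref{thmain} has the correct order even when it is much larger than $m$.

\medskip

We will prove Theorem~\ref{thmain} in a form that does not refer to coordinates. We give every $V_i$ its standard Hermitian inner product, and we write $X\preceq Y$ if the operator $Y-X$ is positive semidefinite. If $X$ is an operator on a tensor product that has $V_i$ as a factor, then its \textit{partial trace} $X_{[i]}$ is the operator on $V_i$ determined by
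$$\tr\left(X_{[i]}Y\right)=\tr\left(X\,(Y\otimes I)\right)\quad\mbox{for all operators $Y$ on $V_i$},$$
where $I$ is the identity on the remaining factors. The operator $X_{[ij]}$ on $V_i\otimes V_j$ is defined in the same way.

\begin{defn}\label{defspread}
A subspace $L\subseteq V$ is \textit{$(m,\Delta)$-spread} if the orthogonal projector $P$ onto $L$ satisfies $P_{[ij]}\preceq mI$ for all $i\neq j$ and $P_{[i]}\preceq\Delta I$ for all $i$. Here $m$ and $\Delta$ are positive real numbers.
\end{defn}

\begin{thr}\label{thspread}
If $L$ is $(m,\Delta)$-spread, then $\dim(\sigma_r\cap L)\leqslant 6r(m+2\sqrt{\Delta})$ for every $r$.
\end{thr}

This version also covers spaces defined by symmetries, and we use it to treat sparse cubic forms and tensors invariant under a finite group. We should stress the limits of our results. The lower bounds concern generic or random entries in characteristic zero, and they do not provide explicit tensors. The exact growth rate in Corollary~\ref{cortight} remains open.

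\medskip

Section~3 recalls the standard facts that we need and deduces Theorem~\ref{thmain} and the three corollaries from Theorems~\ref{thlatin} and~\ref{thspread}. In Section~4, we study sums of three subspaces of the kind that contain the tangent spaces of $\sigma_r$. We show that the three summands become almost orthogonal after a small part of every $V_i$ is shrunk. Section~5 combines this with a differentiation argument to prove Theorem~\ref{thspread}. Theorems~\ref{thlatin} and~\ref{thblock} are proved in Section~6, and Section~7 deals with tensors that have symmetries.

\section{Preliminaries}

We denote standard basis vectors by $u_x$ and the Frobenius norm by $\|\cdot\|_F$. All projectors are orthogonal. Partial traces are linear, preserve the trace, and preserve the order $\preceq$. If $X$ acts on $V_1\otimes V_2$ and $Y$ acts on $V_1\otimes V_3$, and both are extended to $V$ by the identity on the missing factor, then
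\begin{equation}\label{eqptr}
\tr\left((X\otimes I)(Y\otimes I)\right)=\tr\left(X_{[1]}Y_{[1]}\right).
\end{equation}
Indeed, both sides are bilinear in $(X,Y)$, and they agree when $X$ and $Y$ are tensor products of operators. The same holds for any permutation of the three factors.

\begin{obs}\label{obsspread}
A subspace of an $(m,\Delta)$-spread space is $(m,\Delta)$-spread. If $S$ is as in Theorem~\ref{thmain}, then $\C^S$ is $(m,\Delta)$-spread.
\end{obs}

\begin{proof}
Passing to a subspace decreases the projector with respect to $\preceq$, which gives the first claim. The projector onto $\C^S$ is diagonal. Its partial traces are diagonal too, and their diagonal entries count the points of $S$ on lines and in planes.
\end{proof}

Therefore, Theorem~\ref{thspread} implies the first assertion of Theorem~\ref{thmain}. The second one follows by taking $r$ to be the generic border rank, in which case $\C^S\subseteq\sigma_r$.

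To deduce Corollary~\ref{cortight}, we consider the tight set of all $(x,y,z)\in[n]^3$ with $x+y+z=n+2$. It has $n(n+1)/2$ points, and we can take $m=1$, $\Delta=n$. Since $6+12\sqrt n\leqslant18\sqrt n$, Theorem~\ref{thmain} gives the lower bound. The upper bound follows from Theorem~\ref{thlatin}. The support of~\eqref{eqwmm} has $n^3$ points, and again we can take $m=1$, $\Delta=n$, which proves Corollary~\ref{corwmm}.

For Corollary~\ref{corrandom}, we define the \textit{degree} of an affine algebraic set as the sum of the degrees of its irreducible components. We use two standard facts, see~\cite{HS} and Chapter~8 of~\cite{BCS}. The first is the B\'ezout inequality $\deg(X\cap Y)\leqslant\deg X\cdot\deg Y$. The second is its consequence that an algebraic set $X\subseteq\C^D$ contains at most $q^{\dim X}\deg X$ points of the grid $[q]^D$.

\begin{proof}[Proof of Corollary~\ref{corrandom}]
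The variety $\sigma_r$ is the closure of the image of a cubic polynomial map defined on $\C^{3rn}$. A general affine subspace of codimension $e=\dim\sigma_r$ meets this image in $\deg\sigma_r$ points. The preimage of this subspace is defined by $e$ cubic equations, so it has at most $3^e$ irreducible components, and hence $\deg\sigma_r\leqslant3^{3rn}$. The set $\sigma_r\cap\C^S$ thus has degree at most $3^{3rn}$, and its dimension is at most $|S|/2$ by Theorem~\ref{thmain}. The probability that it contains $T$ is at most $3^{3rn}q^{-|S|/2}\leqslant2^{-|S|}$.
\end{proof}

We will also need the algebraic description of border rank, which is due to Alder and Strassen, see Theorems~20.3 and~20.24 in~\cite{BCS}.

\begin{lem}\label{lemalder}
Let $K$ be an algebraically closed field, and let $y$ be a tensor over $K$ that lies in the Zariski closure of the set of tensors of rank at most $r$ over $K$. Then
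$$y+\eps z=\sum_{s=1}^r a_s\otimes b_s\otimes c_s$$
for some tensor $z$ over $K[\eps]$ and some vectors $a_s,b_s,c_s$ over $K[\eps,\eps^{-1}]$.
\end{lem}

In the next two sections, the letters $i,j,k$ denote the numbers $1,2,3$ in some order. The subscripts $ij$ and $ji$ refer to the same object, and tensor factors are always understood to be put in their natural positions.

\section{Sums of cylinders}

This section contains the analytic part of the proof. We show that a spread subspace of large dimension cannot be close to a subspace of the following kind.

\begin{defn}\label{defcyl}
A subspace $W\subseteq V$ is a \textit{sum of $r$-cylinders} if
$$W=U_{23}\otimes V_1+U_{13}\otimes V_2+U_{12}\otimes V_3,$$
where every $U_{ij}$ is a subspace of $V_i\otimes V_j$ of dimension at most $r$.
\end{defn}

A large spread subspace is, on average, almost orthogonal to each of the three summands. This alone says nothing about their sum, because long vectors from different summands may nearly cancel. We remove most of these cancellations by changing the inner products. The idea of scaling a configuration and then comparing its Gram matrix with the identity comes from the rank bounds of Forster~\cite{For} and of Barak, Dvir, Wigderson, and Yehudayoff~\cite{BDWY}, and our potential function is of the type used by Kempf and Ness~\cite{KN} and Gurvits~\cite{Gur}. We have to keep the spread subspace nearly in place, so we allow only contractions that fix a subspace of small codimension.

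\begin{lem}\label{lemscale}
Let $U_{12},U_{13},U_{23}$ be as in Definition~\ref{defcyl}, and let $\tau>0$. There are Hermitian operators $g_i$ on $V_i$ with $0\preceq g_i\preceq I$ such that, for every $i$,

\noindent (1) $\rank(I-g_i)\leqslant 2r/\tau$;

\noindent (2) $(Q_{ij})_{[i]}+(Q_{ik})_{[i]}\preceq\tau I$,

\noindent where $Q_{ij}$ is the projector onto $(g_i\otimes g_j)U_{ij}$.
\end{lem}

\begin{proof}
\textit{Step 1.} Let $J_{ij}:U_{ij}\to V_i\otimes V_j$ be the inclusion. For a fixed $\delta>0$, we consider the function
$$f(h_1,h_2,h_3)=\sum_{i<j}\log\det\left(\delta I+J_{ij}^*(h_i\otimes h_j)J_{ij}\right)-\tau\sum_{i=1}^3\log\det h_i$$
on the triples of positive definite operators with $h_i\preceq I$. The first sum is bounded from below. Every term $-\tau\log\det h_i$ is non-negative, and it tends to infinity as the least eigenvalue of $h_i$ tends to zero. Therefore, $f$ attains its minimum at some point $(h_1,h_2,h_3)$.

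\textit{Step 2.} We put $g_i=h_i^{1/2}$ and
$$M_{ij}=(g_i\otimes g_j)J_{ij},\qquad R_{ij}=M_{ij}\left(\delta I+M_{ij}^*M_{ij}\right)^{-1}M_{ij}^*.$$
A singular value $s$ of $M_{ij}$ gives the eigenvalue $s^2/(\delta+s^2)$ of $R_{ij}$ and the singular value $\delta s/(\delta+s^2)$ of $M_{ij}-R_{ij}M_{ij}$. Since $\rank M_{ij}\leqslant r$, we get
\begin{equation}\label{eqsoft}
0\preceq R_{ij}\preceq I,\qquad\tr R_{ij}\leqslant r,\qquad\|M_{ij}-R_{ij}M_{ij}\|\leqslant\sqrt{\delta}/2,
\end{equation}
where $\|\cdot\|$ is the operator norm. We write $\rho_i=(R_{ij})_{[i]}+(R_{ik})_{[i]}$, so that $\rho_i\succeq0$ and $\tr\rho_i\leqslant2r$.

\textit{Step 3.} Let $X$ be a Hermitian operator on $V_i$. We replace $h_i$ with $g_i(I+tX)g_i$ and leave $h_j,h_k$ unchanged. Then $J_{ij}^*(h_i\otimes h_j)J_{ij}$ becomes $M_{ij}^*M_{ij}+tM_{ij}^*(X\otimes I)M_{ij}$, and similarly for the pair $ik$. The derivative of $f$ at $t=0$ is thus
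$$\tr\left((X\otimes I)R_{ij}\right)+\tr\left((X\otimes I)R_{ik}\right)-\tau\tr X=\tr\left(X(\rho_i-\tau I)\right).$$
This number is non-negative whenever $g_i(I+tX)g_i\preceq I$ for all small $t>0$.

\textit{Step 4.} The condition of Step~3 holds for $X=-vv^*$ with any vector $v$, so
\begin{equation}\label{eqrho}
\rho_i\preceq\tau I.
\end{equation}
It also holds if $X$ is the projector onto the image of $I-g_i$, because this projector commutes with $g_i$ and all eigenvalues of $h_i$ on its image are less than one. This choice gives
\begin{equation}\label{eqcodim}
\tau\rank(I-g_i)\leqslant\tr(X\rho_i)\leqslant2r.
\end{equation}

\textit{Step 5.} The operators $g_i$ and $R_{ij}$ depend on $\delta$, but they stay in compact sets. We choose a sequence $\delta\to0$ along which they all converge, and we keep the same notation for the limits. The inequality~\eqref{eqrho} and the bound $\rank(I-g_i)\leqslant2r/\tau$ from~\eqref{eqcodim} are closed conditions, so they remain valid. This proves (1).

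By~\eqref{eqsoft}, the limit $R_{ij}$ is positive semidefinite and satisfies $R_{ij}M_{ij}=M_{ij}$. Hence it acts as the identity on $(g_i\otimes g_j)U_{ij}$ and, being Hermitian, preserves the orthogonal complement of this space. It follows that $Q_{ij}\preceq R_{ij}$, and (2) follows from~\eqref{eqrho}.
\end{proof}

The next lemma says that the three scaled cylinders are almost orthogonal.

\begin{lem}\label{lemorth}
In the notation of Lemma~\ref{lemscale}, let $P_k=Q_{ij}\otimes I$ act on $V$, and let $\Pi$ be the projector onto the sum of the images of $P_1,P_2,P_3$. Then
$$\|P_1+P_2+P_3-\Pi\|_F^2\leqslant3\tau r.$$
\end{lem}

\begin{proof}
We put $X=(Q_{ij})_{[i]}$ and $Y=(Q_{ik})_{[i]}$. These operators are positive semidefinite, and we have $X+Y\preceq\tau I$ and $\tr(X+Y)\leqslant2r$. Using~\eqref{eqptr} and the inequality $\tr((X-Y)^2)\geqslant0$, we get
\begin{equation}\label{eqpair}
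\tr(P_kP_j)=\tr(XY)\leqslant\tfrac14\tr\left((X+Y)^2\right)\leqslant\tau r/2.
\end{equation}

Let $F$ be the map from the external orthogonal direct sum of the images of $P_1,P_2,P_3$ to $V$ that sends $(v_1,v_2,v_3)$ to $v_1+v_2+v_3$. Then $FF^*=P_1+P_2+P_3$, and $\Pi$ is the projector onto the image of $FF^*$. Therefore, $\|FF^*-\Pi\|_F^2$ is the sum of $(\lambda-1)^2$ over the non-zero eigenvalues $\lambda$ of $FF^*$. These are also the non-zero eigenvalues of $F^*F$, so the sum is at most $\|F^*F-I\|_F^2$. The operator $F^*F$ is a $3\times3$ block matrix with identity blocks on the diagonal, and its $(k,j)$ block has squared Frobenius norm $\tr(P_kP_j)$. There are six off-diagonal blocks, so~\eqref{eqpair} completes the proof.
\end{proof}

\begin{lem}\label{lemfar}
Let $L$ be an $(m,\Delta)$-spread subspace with an orthonormal basis $\ell_1,\ldots,\ell_d$. Assume that, for every $\eta>0$, there is a sum of $r$-cylinders $W$ with $\sum_{p=1}^d\dist(\ell_p,W)^2\leqslant\eta^2$. Then $d\leqslant6r(m+2\sqrt\Delta)$.
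\end{lem}

\begin{proof}
\textit{Step 1.} We fix $\eta$ and the corresponding $W$, and we apply Lemmas~\ref{lemscale} and~\ref{lemorth} with $\tau=2\sqrt\Delta$. Let $P$ be the projector onto $L$. We will estimate both terms in the equality
\begin{equation}\label{eqsplit}
d=\tr(P\Pi)+\tr\left(P(I-\Pi)\right).
\end{equation}

\textit{Step 2.} We have $\tr(PP_k)=\tr(P_{[ij]}Q_{ij})\leqslant mr$ and $\|P\|_F=\sqrt d$. Lemma~\ref{lemorth} and the Cauchy--Schwarz inequality give
$$\tr(P\Pi)\leqslant3mr+\sqrt{3\tau rd}\leqslant3mr+\frac d2+\frac{3\tau r}2=3mr+\frac d2+3r\sqrt\Delta.$$

\textit{Step 3.} Let $g=g_1\otimes g_2\otimes g_3$, and let $E_i$ be the projector onto the image of $I-g_i$. We claim that $(I-g)^2\preceq\sum_{i}E_i\otimes I$. Both sides are diagonal in a basis of products of eigenvectors of $g_1,g_2,g_3$. If the three eigenvalues are all equal to one, then both sides vanish on the corresponding basis vector. Otherwise, the eigenvalue of the left-hand side is at most one, and that of the right-hand side is at least one. This proves the claim, and we get
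$$\sum_{p=1}^d\|\ell_p-g\ell_p\|^2=\tr\left(P(I-g)^2\right)\leqslant\sum_{i=1}^3\tr\left(P_{[i]}E_i\right)\leqslant3\Delta\cdot\frac{2r}\tau=3r\sqrt\Delta.$$

\textit{Step 4.} The operator $g$ maps $U_{ij}\otimes V_k$ into the image of $P_k$, so it maps $W$ into the image of $\Pi$. Let $w_p$ be the point of $W$ closest to $\ell_p$. Since $g$ is a contraction,
$$\|(I-\Pi)\ell_p\|\leqslant\|\ell_p-gw_p\|\leqslant\|\ell_p-g\ell_p\|+\|\ell_p-w_p\|.$$
Step~3 and the triangle inequality now give
$$\tr\left(P(I-\Pi)\right)=\sum_{p=1}^d\|(I-\Pi)\ell_p\|^2\leqslant\left(\left(3r\sqrt\Delta\right)^{1/2}+\eta\right)^2.$$

\textit{Step 5.} We substitute the bounds of Steps~2 and~4 into~\eqref{eqsplit}. The resulting inequality involves only $d,r,m,\Delta,\eta$, and it holds for all $\eta>0$. Letting $\eta$ tend to zero, we get $d\leqslant d/2+3mr+6r\sqrt\Delta$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thspread}}

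Terracini's lemma~\cite{Ter} implies that the tangent space to $\sigma_r$ at a general point is a sum of $r$-cylinders. The set $\sigma_r\cap L$ need not contain a general point of $\sigma_r$, so we differentiate an approximate decomposition instead of an exact one.

\begin{lem}\label{lemtangent}
Let $L\subseteq V$ be a subspace, and let $d=\dim(\sigma_r\cap L)>0$. There are a subspace $L'\subseteq L$ of dimension $d$ and sums of $r$-cylinders $W(\eps)$, defined for all complex $\eps\neq0$, such that $\dist(\ell,W(\eps))\to0$ as $\eps\to0$ for every $\ell\in L'$.
\end{lem}

\begin{proof}
\textit{Step 1.} Let $Y$ be an irreducible component of $\sigma_r\cap L$ of dimension $d$, and let $K$ be an algebraic closure of the function field $\C(Y)$. Let $y$ be the tensor over $K$ whose entries are the coordinate functions on $Y$. It satisfies all polynomial equations of $\sigma_r$ and all linear equations of $L$. We choose $d$ entries $t_1,\ldots,t_d$ of $y$ that form a transcendence basis of $K$ over $\C$. Since the characteristic is zero, the derivations $\partial/\partial t_p$ of $\C(t_1,\ldots,t_d)$ extend to derivations $\partial_1,\ldots,\partial_d$ of $K$.

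\textit{Step 2.} Over an infinite field, a polynomial vanishes on all tensors of rank at most $r$ if and only if it becomes zero after the substitution of a sum of $r$ simple tensors with indeterminate factors. This is a linear condition on its coefficients. Hence the polynomials over $K$ with this property are $K$-linear combinations of those over $\C$, and they all vanish at $y$. Lemma~\ref{lemalder} gives an identity $y+\eps z=\sum_{s}a_s\otimes b_s\otimes c_s$. We extend $\partial_p$ to $K[\eps,\eps^{-1}]$ by setting $\partial_p\eps=0$, apply it entrywise, and obtain
\begin{equation}\label{eqderiv}
\partial_py+\eps\,\partial_pz=\sum_{s=1}^r\left(\partial_pa_s\otimes b_s\otimes c_s+a_s\otimes\partial_pb_s\otimes c_s+a_s\otimes b_s\otimes\partial_pc_s\right).
\end{equation}
The tensor $\partial_py$ satisfies the linear equations of $L$, because they have complex coefficients. Its entry at the position of $t_q$ is one if $q=p$ and zero otherwise.

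\textit{Step 3.} The entries of the tensors and vectors in the identities~\eqref{eqderiv} are Laurent polynomials in $\eps$, and their coefficients generate a finitely generated $\C$-subalgebra of $K$. By the Nullstellensatz, this subalgebra has a $\C$-algebra homomorphism to $\C$, which we apply to~\eqref{eqderiv}. Let $\ell_p$, $z_p(\eps)$, $a_s(\eps)$, $b_s(\eps)$, $c_s(\eps)$ be the images of $\partial_py$, $\partial_pz$, $a_s$, $b_s$, $c_s$. By the last two sentences of Step~2, the tensors $\ell_1,\ldots,\ell_d$ belong to $L$ and are linearly independent. We take $L'$ to be their span.

For a complex number $\eps\neq0$, let $W(\eps)$ be the sum of $r$-cylinders in which $U_{23}$, $U_{13}$, $U_{12}$ are spanned by the vectors $b_s(\eps)\otimes c_s(\eps)$, by the vectors $a_s(\eps)\otimes c_s(\eps)$, and by the vectors $a_s(\eps)\otimes b_s(\eps)$, respectively. The identity~\eqref{eqderiv} shows that $\ell_p+\eps z_p(\eps)\in W(\eps)$. The entries of $z_p(\eps)$ are polynomials in $\eps$, so $\dist(\ell_p,W(\eps))\to0$. The same then holds for all linear combinations of $\ell_1,\ldots,\ell_d$.
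\end{proof}

Now let $L$ be $(m,\Delta)$-spread, and let $d=\dim(\sigma_r\cap L)$. There is nothing to prove if $d=0$. Otherwise, the space $L'$ of Lemma~\ref{lemtangent} is $(m,\Delta)$-spread by Observation~\ref{obsspread}, and it satisfies the assumptions of Lemma~\ref{lemfar}. We conclude that $d\leqslant6r(m+2\sqrt\Delta)$, which proves Theorem~\ref{thspread}.

\section{Upper bounds}

We begin with Theorem~\ref{thlatin}. At the price of one simple tensor, a position $(x,y)$ can be made free in all the matrices $T(\cdot,\cdot,z)$ at once. This is the device that links tensor rank with matrix completion in~\cite{Derk, Shi}. We free a random set of positions, and we complete every matrix to one of small rank by the clique covering argument of Pudl\'ak, R\"odl, and Sgall~\cite{PRS}.

\begin{proof}[Proof of Theorem~\ref{thlatin}]
\textit{Step 1.} We may assume that $n$ is large. We put $p=1/\log n$ and $q=\lfloor\log n/(4\log\log n)\rfloor$, so that $p^{2q}\geqslant n^{-1/2}$. Let $\Gamma$ be a random subset of $[n]^2$ that contains every pair independently with probability $p$. For $z\in[n]$, let $S_z$ be the set of pairs $(x,y)$ with $(x,y,z)\in S$. Distinct elements of $S_z$ differ in both coordinates, and in particular $|S_z|\leqslant n$. We call distinct elements $(x,y),(x',y')$ of $S_z$ \textit{adjacent} if both $(x,y')$ and $(x',y)$ belong to $\Gamma$. For a fixed $z$, these events depend on disjoint sets of pairs, so they are independent, and each has probability $p^2$.

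\textit{Step 2.} We partition $S_z$ into cliques of size at most $q$ by processing its elements in a fixed order. A clique is \textit{open} if it has fewer than $q$ elements. A new element joins the first open clique all of whose members are adjacent to it, and it starts a new clique if there is none. We call a step \textit{bad} if it starts a new clique while at least $n^{2/3}$ cliques are open. Conditioned on the previous steps for the same $z$, a step is bad with probability at most
$$\left(1-n^{-1/2}\right)^{n^{2/3}}\leqslant\exp\left(-n^{1/6}\right).$$
There are at most $n^2$ steps in total, and $|\Gamma|\leqslant2pn^2$ holds with probability at least $1/2$. Hence we can fix a set $\Gamma$ with $|\Gamma|\leqslant2pn^2$ for which no step is bad. The number of open cliques then never exceeds $n^{2/3}+1$, so every $S_z$ is partitioned into at most $n/q+n^{2/3}+1$ cliques.

\textit{Step 3.} Let $T\in\C^S$. To every clique $X$ in the partition of $S_z$ we assign the simple tensor
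$$\Big(\sum_{(x,y)\in X}T(x,y,z)\,u_x\Big)\otimes\Big(\sum_{(x',y')\in X}u_{y'}\Big)\otimes u_z.$$
It equals the part of $T$ supported on $X\times\{z\}$ plus a tensor supported on $\Gamma\times[n]$. Therefore, $T$ differs from the sum of all these simple tensors by a tensor supported on $\Gamma\times[n]$, which has rank at most $|\Gamma|$. We get
$$\rank T\leqslant2pn^2+n\left(n/q+n^{2/3}+1\right)=O\left(n^2\log\log n/\log n\right).\qedhere$$
\end{proof}

We turn to block patterns. The following lemma explains the square root in Theorem~\ref{thmain}: it computes $k^2$ large blocks lying in one plane at the price of $O(k)$ blocks. The proof uses anticommuting matrices, which serve a related purpose in the work of Hrube\v{s}~\cite{Hru} on sums of squares.

\begin{lem}\label{lemplane}
Assume that $S$ lies in one plane, $|S|\leqslant k^2$, and $N\geqslant2^{k^2}$. Then every tensor $T\in\C^{S[N]}$ has rank at most $4kN^2$.
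\end{lem}

\begin{proof}
\textit{Step 1.} By symmetry, we may assume that the first coordinate is constant on $S$, so that $T\in\C^N\otimes V_2\otimes V_3$. We embed $\C^N$ into the space
$$A=(\C^2)^{\otimes k^2}\otimes\C^{\lceil N/2^{k^2}\rceil},$$
which has dimension at most $2N$. This does not change the rank of $T$. Adding zero blocks if necessary, we label the blocks of $T$ by the pairs $(p,q)\in[k]^2$ and write
$$T=\sum_{p,q=1}^k(I\otimes B_{pq}\otimes C_{pq})\,T_{pq}.$$
Here $T_{pq}\in A\otimes\C^N\otimes\C^N$, and the linear maps $B_{pq}:\C^N\to V_2$ and $C_{pq}:\C^N\to V_3$ put the block in its place.

\textit{Step 2.} We label the $k^2$ factors $\C^2$ of $A$ by the same pairs. Let $Z_{pq}$ and $X_{pq}$ act on the $(p,q)$th factor as
$$\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\mbox{and}\quad\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
respectively, and as the identity on all other factors. The operators $Z_{pq}$ have a common eigenbasis, and so do the operators $X_{pq}$. Further, $Z_{pq}$ anticommutes with $X_{pq}$ and commutes with $X_{p'q'}$ for $(p',q')\neq(p,q)$. We define
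$$\Phi_p=\sum_{q=1}^kZ_{pq}\otimes B_{pq}\otimes I,\qquad\Psi_q=\sum_{p=1}^kX_{pq}\otimes I\otimes C_{pq},$$
where $I$ is the identity on whichever space stands in the corresponding position. As maps from $A\otimes\C^N\otimes\C^N$ to $A\otimes V_2\otimes V_3$, their compositions satisfy
\begin{align*}
\Phi_p\Psi_q-\Psi_q\Phi_p&=\sum_{p',q'=1}^k\left(Z_{pq'}X_{p'q}-X_{p'q}Z_{pq'}\right)\otimes B_{pq'}\otimes C_{p'q}\\
&=2Z_{pq}X_{pq}\otimes B_{pq}\otimes C_{pq}.
\end{align*}

\textit{Step 3.} We put $Y_{pq}=\left((2Z_{pq}X_{pq})^{-1}\otimes I\otimes I\right)T_{pq}$ and get
\begin{equation}\label{eqcomm}
T=\sum_{p=1}^k\Phi_p\Big(\sum_{q=1}^k\Psi_qY_{pq}\Big)-\sum_{q=1}^k\Psi_q\Big(\sum_{p=1}^k\Phi_pY_{pq}\Big).
\end{equation}
Any tensor in $A\otimes\C^N\otimes V_3$ is a sum of $N\dim A$ tensors of the form $a\otimes u_x\otimes c$, where $a$ runs over the common eigenbasis of the operators $Z_{pq}$ and $x\in[N]$. If $Z_{pq}a=\lambda_{pq}a$, then $\Phi_p$ sends such a tensor to the simple tensor
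$$a\otimes\Big(\sum_{q=1}^k\lambda_{pq}B_{pq}u_x\Big)\otimes c.$$
Hence each of the first $k$ summands in~\eqref{eqcomm} has rank at most $N\dim A\leqslant2N^2$. The same argument with the eigenbasis of the operators $X_{pq}$ applies to the other $k$ summands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thblock}]
If $S'\subseteq S$ is $t$-thin, then $S'[N]$ is $tN$-thin and has $|S'|N^3$ points. Hence $\beta(S[N])\geqslant\beta(S)N^2$, and (1) follows from Theorem~\ref{thmain}. To prove (3), we split $S$ into $n$ parallel planes and apply Lemma~\ref{lemplane} with $k=\min\{t,n\}$ to each of them.

To prove (2), we write $\beta=\beta(S)$ and $h=\lceil\log_2n\rceil$. The set $S_h=S$ is $2^h$-thin. For $a=h-1,\ldots,0$, let $S_a$ be an inclusion-maximal $2^a$-thin subset of $S_{a+1}$. We fix $a$ and put $t=2^a$. By maximality, every point of $S_{a+1}\setminus S_a$ lies on a line containing exactly $t$ points of $S_a$ or in a plane containing exactly $t^2$ points of $S_a$. We assign the point to one such line or plane. Since $|S_a|\leqslant\beta t$, and since every point lies on three lines and in three planes, there are at most $3\beta$ such lines and at most $3\beta/t$ such planes.

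Let $T\in\C^{S[N]}$. The blocks of $T$ assigned to one line form a tensor with two sides of length $N$, so its rank is at most $N^2$. Since $S_{a+1}$ is $2t$-thin, at most $\min\{2t,n\}^2$ blocks are assigned to one plane, and they form a tensor of rank at most $8tN^2$ by Lemma~\ref{lemplane}. Therefore, the blocks indexed by $S_{a+1}\setminus S_a$ form a tensor of rank at most $27\beta N^2$. Finally, we have $|S_0|\leqslant\beta$, and a single block has rank at most $N^2$. Summing over $a$, we get $\rank T\leqslant(27h+1)\beta N^2$.
\end{proof}

\section{Tensors with symmetries}

We finish with two applications of Theorem~\ref{thspread} to spaces that are not of the form $\C^S$. The \textit{border Waring rank} of a cubic form is the least $r$ such that the form is a limit of sums of $r$ cubes of linear forms. It is at least the border rank of the corresponding symmetric tensor.

\begin{cor}\label{corcubic}
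Let $\mathcal{E}$ be a non-empty family of three-element subsets of $[n]$ such that every pair of elements lies in at most $m$ of them and every element lies in at most $\Delta$ of them. A generic linear combination of the monomials $x_ax_bx_c$ with $\{a,b,c\}\in\mathcal{E}$ has border Waring rank at least $|\mathcal{E}|/(2m+7\sqrt\Delta)$.
\end{cor}

\begin{proof}
The vectors $s_{\{a,b\}}=(u_a\otimes u_b+u_b\otimes u_a)/\sqrt2$ with $a\neq b$ are orthonormal. The space $L$ of the symmetric tensors in question has the orthonormal basis
$$v_e=\frac1{\sqrt3}\sum_{c\in e}s_{e\setminus\{c\}}\otimes u_c,\qquad e\in\mathcal{E},$$
and we have
$$(v_ev_e^*)_{[12]}=\frac13\sum_{c\in e}s_{e\setminus\{c\}}s_{e\setminus\{c\}}^*,\qquad(v_ev_e^*)_{[3]}=\frac13\sum_{c\in e}u_cu_c^*.$$
Summing over $e$ and using the symmetry of the tensors $v_e$, we see that $L$ is $(m/3,\Delta/3)$-spread. It remains to apply Theorem~\ref{thspread} and the inequality $12/\sqrt3<7$.
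\end{proof}

For a Steiner triple system, we have $|\mathcal{E}|=n(n-1)/6$, $m=1$, and $\Delta=(n-1)/2$, so the bound has order $n^{3/2}$. The same order appears for tensors invariant under a regular action of a group.

\begin{cor}\label{corgroup}
Let $G$ be a group of order $n$, and let $L$ be the space of tensors $T\in\C^G\otimes\C^G\otimes\C^G$ such that $T(hx,hy,hz)=T(x,y,z)$ for all $h,x,y,z\in G$. The generic border rank of $L$ is at least $n^{3/2}/18$.
\end{cor}

\begin{proof}
The group has $n^2$ orbits on $G^3$, and the corresponding vectors
$$v=\frac1{\sqrt n}\sum_{h\in G}u_{hx}\otimes u_{hy}\otimes u_{hz}$$
form an orthonormal basis of $L$. The elements $hz$ are distinct, so $(vv^*)_{[12]}$ is $1/n$ times the sum of the projectors onto the vectors $u_{hx}\otimes u_{hy}$. Every triple belongs to exactly one orbit, and every pair extends to $n$ triples. Hence the projector $P$ onto $L$ satisfies $P_{[12]}=I$ and $P_{[1]}=nI$. By symmetry, $L$ is $(1,n)$-spread, and Theorem~\ref{thspread} gives the bound $n^2/(6+12\sqrt n)\geqslant n^{3/2}/18$.
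\end{proof}

\end{document}
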